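\documentclass[a4paper,10pt,leqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\En}{\mathbb{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\pair}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}
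\DeclareMathOperator{\dive}{div}

\title[Stochastic conservation laws on manifolds: a short proof]
{A short proof of well-posedness for stochastically forced
conservation laws on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Galimberti and Karlsen proved that a geometry-compatible scalar
conservation law with multiplicative It\^o noise on a closed Riemannian
manifold has a unique kinetic solution, that the solution map is an $L^1$
contraction, and that the paths are continuous in every $L^p$, $p<\infty$.
We give a short, self-contained proof of this theorem. The solution is
obtained from finite systems of stochastic differential equations with
globally Lipschitz coefficients, built from the volume-preserving
characteristic flows. One inequality, valid at stopping times, yields
rigidity, uniqueness, and continuity in time. The proof uses no parabolic
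theory and needs no growth condition on the flux.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Scalar conservation laws are the basic model of transport with shocks, and
two extensions of their classical theory have received much attention. In
the first, the domain is curved, as it is for flows on a sphere. Ben-Artzi
and LeFloch \cite{BL} proved well-posedness on closed manifolds and singled
out the geometry-compatible fluxes, for which constants are solutions. The
finite volume method in this setting was analyzed by Amorim, Ben-Artzi, and
LeFloch \cite{ABL}.

In the second extension, the equation has a random source. Kim \cite{Kim}
treated additive noise, and Feng and Nualart \cite{FN} multiplicative
noise. Debussche and Vovelle \cite{DV} solved the problem on the torus in
any dimension, using the kinetic formulation of Lions, Perthame, and Tadmor
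\cite{LPT}; see also Dotti and Vovelle \cite{DoV1}. Solutions are usually
constructed by vanishing viscosity. On flat domains they have also been
obtained from the BGK model \cite{Ho} and from finite difference and finite
volume schemes \cite{BCC,BCG,DoV2,KMV,KR}.

Galimberti and Karlsen \cite{GK} combined the two extensions. On a closed
Riemannian manifold $(M,h)$ they considered the problem
\begin{equation}\label{eq:target}
	du+\dive_h f_x(u)\,dt=\sum_{k\ge1}g_k(x,u)\,d\beta_k(t),
	\qquad u|_{t=0}=u_0,
\end{equation}
with a geometry-compatible flux of polynomial growth and Lipschitz noise
coefficients. Their main theorem \cite[Theorem 3.2]{GK} gives existence and
uniqueness of kinetic solutions, $L^1$ contraction, and continuity of
paths. For uniqueness they mollify the equation in each chart of an atlas
and then estimate the interactions between charts. For existence they solve
a parabolic SPDE with Lipschitz flux by the variational method and prove an
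It\^o formula for it, using the heat kernels on functions and on $1$-forms.
A general flux requires a further approximation, and the passage to the
limit and the continuity of paths are referred to \cite{DV}. Konatar,
Mitrovi\'c, and Nigsch \cite{KMN} studied \eqref{eq:target} for a flux of
at most linear growth and a noise coefficient decaying at infinity, and
Chen and Zhang \cite{CZ} treated additive noise on moving hypersurfaces.
Both papers use vanishing viscosity and doubling of variables.

The purpose of this paper is to prove the whole theorem of \cite{GK} from
textbook facts. We keep the plan of \cite{DV,GK}: one constructs a
generalized solution $\rho(t,x,\xi)\in[0,1]$ of the kinetic equation and
shows that it has the form $\En_{u>\xi}$. As in \cite{GK}, this rigidity
comes from Perthame's comparison of $\rho$ with $\rho^2$ \cite{Pe} (see
Dalibard \cite{Da} for $x$-dependent fluxes), and contraction follows by
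averaging two solutions. Three changes make the proof short.

First, the parabolic SPDE is replaced by a finite system of stochastic
differential equations. Cut $M$ into small Borel cells with volumes $v_i$
and marked points $x_i$. Let $\eta\,a_{ij}(\xi)$ be the volume that the
flow of $\partial_\xi f(\xi)$ carries from cell $j$ to cell $i$ in time
$\eta$, and solve
\[
	du_i=\frac1{v_i}\sum_j\Bigl(\int_{u_i}^{u_j}a_{ij}(\xi)\,d\xi\Bigr)dt
	+\sum_{k\ge1}g_k(x_i,u_i)\,d\beta_k .
\]
However fast the flow is, a cell cannot send out more than its own volume.
The drift is therefore globally Lipschitz for every flux, and nothing has
to be truncated. The ordinary It\^o formula gives one identity that
contains both the kinetic equation and all the a priori bounds. The cells
need no faces and no shape regularity, and consistency needs no weak $BV$
estimate of the kind used in \cite{DoV2}. The scheme combines Brenier's
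transport-collapse operator \cite{Br} (used for rough fluxes in
\cite{GPS}) with Ulam's discretization of a measure-preserving map
\cite{Ul}. It has the structure of the Engquist--Osher scheme \cite{EO}.
For kinetic formulations of finite volume schemes, see \cite{DoV2,MP}.

Second, we regularize with a single kernel on $M\times\R$, normalized to
reproduce constants. There are then only two error terms, and each has a
pointwise bound. One is a commutator of Friedrichs and DiPerna--Lions type
\cite{DL,Fr}. The other is a variance of the noise coefficient; the
symmetrization that shows this is taken from \cite{GK} and has a
counterpart in \cite{DV}.

Third, we prove the rigidity inequality at stopping times and keep the jump
term of the It\^o formula. The inequality then also gives continuity of
paths, which is a separate step in \cite{DV,DoV1,GK}.

Sections \ref{sec:background} and \ref{sec:main} contain the hypotheses,
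the definitions, and the theorem. Uniqueness and continuity are proved in
Section \ref{sec:rigidity}. The finite system is introduced in Section
\ref{sec:finite}, and existence is proved in Section \ref{sec:existence}.

\section{Background and hypotheses}\label{sec:background}

\subsection{Geometric framework}
Let $(M,h)$ be a smooth, compact, connected Riemannian manifold of
dimension $n\ge1$ without boundary, with distance $d_h$ and volume measure
$V_h$. We work on the Riemannian product $N=M\times\R$. Its points are
written $z=(x,\xi)$ and $w=(y,\zeta)$, and
\[
	dz=dV_h(x)\,d\xi,\qquad
	d_N^2(z,w)=d_h^2(x,y)+\abs{\xi-\zeta}^2,\qquad
	\pair{\rho}{\varphi}=\int_N\rho\,\varphi\,dz .
\]
The flux $f_x(\xi)\in T_xM$ is smooth in $(x,\xi)$ and geometry-compatible:
\begin{equation}\label{eq:gc}
	\dive_h f_x(\xi)=0,\qquad (x,\xi)\in N .
\end{equation}
We make no assumption on its growth. Put $f'=\partial_\xi f$, and let $X$
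be the vector field on $N$ given by $X\varphi=(f'_x(\xi),\nabla_x\varphi)_h$.
It annihilates functions of $\xi$ alone. By \eqref{eq:gc}, $f'(\xi)$ is
divergence free, so
\begin{equation}\label{eq:div}
	\int_M X\varphi(x,\xi)\,dV_h(x)=0,\qquad \varphi\in C^1(N),\ \xi\in\R,
\end{equation}
and the flow $(\Phi^\xi_s)_{s\in\R}$ of $f'(\xi)$ on $M$ preserves $V_h$.

\subsection{Stochastic framework}
Let $(\Omega,\cF,\P)$ be a complete probability space with a complete
right-continuous filtration $(\cF_t)$, and let $W=(\beta_k)_{k\ge1}$ be a
sequence of independent $(\cF_t)$-Brownian motions. Fix $T>0$, and let
$\mathcal{P}$ be the predictable $\sigma$-algebra on
$\Omega_T=\Omega\times[0,T]$. For an $\ell^2$-valued integrand we write
$\sigma\cdot dW=\sum_k\sigma_k\,d\beta_k$, and $\abs{\sigma}$ is the
$\ell^2$ norm. As in \cite{GK}, the map $g=(g_k)_{k\ge1}:N\to\ell^2$
satisfies
\begin{equation}\label{eq:g}
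	\abs{g(z)}^2\le D_1(1+\xi^2),\qquad
	\abs{g(z)-g(w)}^2\le D_2\,d_N^2(z,w).
\end{equation}

We use the It\^o isometry, Doob's $L^2$ inequality, the It\^o formula in
$\R^J$, and the following two standard facts.

(a) If $b:\R^J\to\R^J$ and $\sigma:\R^J\to(\ell^2)^J$ are globally
Lipschitz and $U(0)$ is bounded and $\cF_0$-measurable, then
$dU=b(U)\,dt+\sigma(U)\cdot dW$ has a unique continuous adapted solution,
and $\EE\sup_{t\le T}\abs{U(t)}^p<\infty$ for all $p<\infty$
\cite[Chapter 7]{DZ}.

(b) Let $Y_t=Y_{0-}+A_t+\int_0^t\sigma\cdot dW$ be a real process, where
$Y_{0-}$ is $\cF_0$-measurable and $A$ is adapted, c\`adl\`ag, and of
finite variation, with $A_{0-}=0$. Writing $\Delta Y_s=Y_s-Y_{s-}$, we have
\cite[Chapter II]{Pr}
\begin{equation}\label{eq:square}
	Y_t^2=Y_{0-}^2+2\int_{[0,t]}Y_{s-}\,dY_s+\int_0^t\abs{\sigma}^2ds
	+\sum_{0\le s\le t}(\Delta Y_s)^2 .
\end{equation}

\section{Kinetic solutions and main result}\label{sec:main}

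Kinetic functions take their values in the convex set
\[
	\cK=\bigl\{\rho\in L^\infty(N):\ 0\le\rho\le1,\
	\partial_\xi\rho\le0\text{ in distributions}\bigr\}.
\]
We give $\cK$ the weak-$\star$ topology, in which it is compact and
metrizable. To $\rho\in\cK$ we attach the nonnegative measure
$\nu=-\partial_\xi\rho$. Since $\rho(x,\cdot)$ decreases by at most one,
\begin{equation}\label{eq:marginal}
	\nu(B\times\R)\le V_h(B)\qquad\text{for all Borel sets }B\subset M .
\end{equation}
For $\varphi$ in $C_c(N)$ or $C_c(N;\ell^2)$, the map
$\rho\mapsto\nu(\varphi)$ is affine and continuous on $\cK$. Indeed, it
equals $\pair{\rho}{\partial_\xi\varphi}$ for $\varphi\in C^1_c(N)$, and
\eqref{eq:marginal} allows uniform approximation of $\varphi$.

For $p\in[1,\infty)$, set
\[
	\chi_\rho=\rho-\En_{0>\xi},\qquad
	\Lambda_p(\rho)=\int_Np\abs{\xi}^{p-1}\abs{\chi_\rho}dz\in[0,\infty].
\]
Since $\abs{\chi_\rho}$ equals $\rho$ for $\xi>0$ and $1-\rho$ for $\xi<0$,
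the functional $\Lambda_p$ is affine and lower semicontinuous on $\cK$, and
Fubini's theorem gives $\nu(\abs{\xi}^p)\le\Lambda_p(\rho)$. If
$\rho=\En_{u>\xi}$ with $u:M\to\R$, then
\[
	u=\int_\R\chi_\rho\,d\xi,\qquad
	\nu(\varphi)=\int_M\varphi(x,u(x))\,dV_h,\qquad
	\Lambda_p(\rho)=\norm{u}_{L^p(M)}^p .
\]

The next two definitions are those of \cite{GK}, written in this notation.

\begin{definition}[kinetic measure]\label{def:measure}
A \textit{kinetic measure} assigns to each $\omega\in\Omega$ a finite
nonnegative Borel measure $m$ on $[0,T]\times N$, in such a way that
\begin{enumerate}
\item $m(\Psi)$ is a random variable for all $\Psi\in C_b([0,T]\times N)$,
and $\EE\,m(1)<\infty$;
\item for all $\varphi\in C_b(N)$, the process
$m_t(\varphi)=\int_{[0,t]\times N}\varphi\,dm$ belongs to $L^2(\Omega_T)$
and has a predictable representative.
\end{enumerate}
\end{definition}

The further condition in \cite{GK}, that $\EE\,m(\{\abs{\xi}\ge R\})\to0$
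as $R\to\infty$, follows from (1) by dominated convergence.

Let $\rho_0$ be an $\cF_0$-measurable random element of $\cK$, and $\rho$ a
predictable $\cK$-valued process. For $\psi\in C^1_c([0,T)\times N)$, put
\begin{equation}\label{eq:L}
\begin{split}
	\cL_\psi(\rho_0,\rho,m)={}&\pair{\rho_0}{\psi(0)}
	+\int_0^T\pair{\rho}{\partial_t\psi+X\psi}dt-m(\partial_\xi\psi)\\
	&+\frac12\int_0^T\nu\bigl(\abs{g}^2\partial_\xi\psi\bigr)\,dt
	+\int_0^T\nu(g\psi)\cdot dW .
\end{split}
\end{equation}
This random variable is affine in $(\rho_0,\rho,m)$. Like the stochastic
integral in it, it is defined up to a null set that depends on $\psi$.

\begin{definition}[kinetic solution]\label{def:solution}
Let $u_0\in L^\infty(\Omega,\cF_0;L^\infty(M))$. A \textit{kinetic
solution} of \eqref{eq:target} is a measurable function
$u:\Omega_T\times M\to\R$ such that the process $(u(t))$ is predictable,
$\EE\esssup_t\norm{u(t)}_{L^p(M)}^p<\infty$ for all $p\in[1,\infty)$, and,
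for some kinetic measure $m$,
\[
	\cL_\psi(\En_{u_0>\xi},\En_{u>\xi},m)=0
	\quad\text{a.s., for all }\psi\in C^1_c([0,T)\times N).
\]
\end{definition}

\begin{definition}[generalized kinetic solution]\label{def:generalized}
A predictable $\cK$-valued process $\rho$ is a \textit{generalized kinetic
solution} with datum $\rho_0$ if $\EE\esssup_t\Lambda_p(\rho(t))<\infty$
for all $p\in[1,\infty)$ and, for some kinetic measure $m$, we have
$\cL_\psi(\rho_0,\rho,m)=0$ a.s.\ for all $\psi\in C^1_c([0,T)\times N)$.
\end{definition}

If $u$ is a kinetic solution, then $\En_{u>\xi}$ is a generalized one. As
in \cite{DV,DoV1}, the equation can be written at every time.

\begin{lemma}[c\`adl\`ag representative]\label{lem:cadlag}
Let $\rho$ be a generalized kinetic solution, and remove from $m$ its mass
on $\{T\}\times N$, which does not enter \eqref{eq:L}. Then $\rho$ agrees
a.e.\ on $\Omega_T$ with an adapted c\`adl\`ag $\cK$-valued process that is
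continuous at $T$. For this representative and each $\varphi\in C^1_c(N)$,
a.s.\ for all $t\in[0,T]$,
\begin{equation}\label{eq:pointwise}
\begin{split}
	\pair{\rho(t)}{\varphi}={}&\pair{\rho_0}{\varphi}
	+\int_0^t\Bigl(\pair{\rho}{X\varphi}
	+\frac12\nu\bigl(\abs{g}^2\partial_\xi\varphi\bigr)\Bigr)ds\\
	&+\int_0^t\nu(g\varphi)\cdot dW-m_t(\partial_\xi\varphi).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $Y^\varphi_t$ be the right-hand side of \eqref{eq:pointwise}. It is
c\`adl\`ag and continuous at $T$. By Definition \ref{def:measure} it is
$\cF_t$-measurable for a.e.\ $t$, and hence for all $t$, because the
filtration is right-continuous. For $\alpha\in C^1_c([0,T))$, integration
by parts in time gives
\[
	0=\cL_{\alpha\varphi}(\rho_0,\rho,m)
	=\int_0^T\alpha'(t)\bigl(\pair{\rho(t)}{\varphi}-Y^\varphi_t\bigr)dt
	\quad\text{a.s.}
\]
Using countably many $\alpha$ whose derivatives are dense in $L^2(0,T)$, we
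get $\pair{\rho}{\varphi}=Y^\varphi$ a.e.\ on $\Omega_T$.

Choose $(\varphi_i)\subset C^1_c(N)$ dense in $L^1(N)$. The map
$\iota:\varrho\mapsto(\pair{\varrho}{\varphi_i})_i$ is a homeomorphism of
$\cK$ onto a compact subset of $\R^\N$. Almost surely,
$(Y^{\varphi_i}_t)_i$ lies in $\iota(\cK)$ for a.e.\ $t$, and so for all
$t$ by one-sided continuity. The required representative is
$\iota^{-1}((Y^{\varphi_i}_t)_i)$. For any $\varphi$, the two sides of
\eqref{eq:pointwise} are then c\`adl\`ag, continuous at $T$, and equal
a.e., so they are indistinguishable.
\end{proof}

From now on we use this representative, and we set $\rho(0-)=\rho_0$. The
main result is \cite[Theorem 3.2]{GK}, without the growth condition on $f$.

\begin{theorem}[well-posedness]\label{thm:main}
Assume \eqref{eq:gc} and \eqref{eq:g}. For every
$u_0\in L^\infty(\Omega,\cF_0;L^\infty(M))$, problem \eqref{eq:target} has
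a kinetic solution $u$, unique up to null sets. It has a representative
such that, for all $p\in[1,\infty)$,
\begin{equation}\label{eq:paths}
	u\in C([0,T];L^p(M))\ \text{ a.s.},\qquad
	\EE\sup_{t\in[0,T]}\norm{u(t)}_{L^p(M)}^p<\infty .
\end{equation}
If $u_1,u_2$ are these representatives for the data $u_{1,0},u_{2,0}$, then
\begin{equation}\label{eq:contraction}
	\EE\norm{u_1(t)-u_2(t)}_{L^1(M)}
	\le\EE\norm{u_{1,0}-u_{2,0}}_{L^1(M)},\qquad t\in[0,T].
\end{equation}
\end{theorem}

\section{Rigidity and uniqueness results}\label{sec:rigidity}

Let $S(r)=r-r^2$ and $Q(\rho)=\int_NS(\rho)\,dz$. For $\rho\in\cK$ we have
$Q(\rho)\ge0$, with equality exactly when $\rho\in\{0,1\}$ a.e. Everything
in Theorem \ref{thm:main} except existence will follow from the next
inequality.

\begin{proposition}[rigidity at stopping times]\label{prop:rigidity}
Let $\rho$ be a generalized kinetic solution with datum $\rho_0$. For every
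stopping time $\tau\le T$,
\begin{equation}\label{eq:rigidity}
	\EE\,Q(\rho(\tau))
	+\EE\sum_{0\le s\le\tau}\norm{\rho(s)-\rho(s-)}_{L^2(N)}^2
	\le\EE\,Q(\rho_0).
\end{equation}
\end{proposition}

\subsection{Global regularization}
Fix a smooth function $\phi:[0,\infty)\to[0,1]$ with $\phi=1$ on $[0,1/4]$
and $\phi=0$ on $[1,\infty)$. For $\eps\in(0,1)$ smaller than half the
injectivity radius of $M$, define the smooth functions
\[
	\phi_\eps(z,w)=\phi\Bigl(\frac{d_N^2(z,w)}{\eps^2}\Bigr),\quad
	c_\eps(z)=\int_N\phi_\eps(z,w)\,dw,\quad
	\kappa_\eps(z,w)=\frac{\phi_\eps(z,w)}{c_\eps(z)} .
\]
The function $c_\eps$ does not depend on $\xi$, and it is comparable to
$\eps^{n+1}$ because $M$ is compact. Thus $\kappa_\eps(z,\cdot)$ is a
probability density and, with $C$ independent of $\eps$,
\begin{equation}\label{eq:kernel}
	\kappa_\eps\le C\eps^{-n-1}\En_{d_N\le\eps},\qquad
	\int_N\kappa_\eps(z,w)\,dz\le C,\qquad
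	\partial_\zeta\kappa_\eps=-\partial_\xi\kappa_\eps .
\end{equation}
For a function or measure $\mu$ on $N$, write
$\mu_\eps(z)=\int_N\kappa_\eps(z,w)\,\mu(dw)$. If $\rho\in\cK$, then
$0\le\rho_\eps\le1$ and $\partial_\xi\rho_\eps=-\nu_\eps$. Moreover,
$\rho_\eps\to\rho$ at every Lebesgue point of $\rho$, and hence a.e.

Regularizing the equation will produce the two errors
\[
	r_\eps(z)=X\rho_\eps(z)+\pair{\rho}{X\kappa_\eps(z,\cdot)},\qquad
	e_\eps=\nu_\eps\,\bigl(\abs{g}^2\nu\bigr)_\eps-\abs{(g\nu)_\eps}^2 .
\]
They are controlled by two deterministic lemmas, proved in Subsection
\ref{subsec:lemmas}. The constants are independent of $\eps$ and of
$\rho\in\cK$.

\begin{lemma}[commutator]\label{lem:commutator}
For every $L>0$ we have $\abs{r_\eps}\le C_L$ on $M\times[-L,L]$. Moreover,
$r_\eps\to0$ a.e.\ on $N$ as $\eps\to0$.
\end{lemma}

\begin{lemma}[variance]\label{lem:variance}
We have $e_\eps\ge0$ and $\int_Ne_\eps\,dz\le C\eps$.
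\end{lemma}

\subsection{Proof of Proposition \ref{prop:rigidity}}
Fix $z\in N$ and take $\varphi=\kappa_\eps(z,\cdot)$ in
\eqref{eq:pointwise}. By \eqref{eq:kernel}, the real process
$\rho_\eps(t)=\rho_\eps(t,z)$ satisfies
\begin{align*}
	\rho_\eps(t)={}&\rho_\eps(0-)+\int_0^t\Bigl(r_\eps-X\rho_\eps
	-\frac12\partial_\xi\bigl(\abs{g}^2\nu\bigr)_\eps\Bigr)ds\\
	&+\int_0^t(g\nu)_\eps\cdot dW
	+\int_{[0,t]\times N}\partial_\xi\kappa_\eps(z,w)\,m(ds,dw).
\end{align*}
Formula \eqref{eq:square} gives
\begin{equation}\label{eq:ito}
\begin{split}
	S(\rho_\eps(\tau))+\sum_{0\le s\le\tau}(\Delta\rho_\eps(s))^2
	={}&S(\rho_\eps(0-))+\int_{[0,\tau]}S'(\rho_\eps(s-))\,d\rho_\eps(s)\\
	&-\int_0^\tau\abs{(g\nu)_\eps}^2ds .
\end{split}
\end{equation}
The $dW$ integral in \eqref{eq:ito} has a bounded integrand, so its mean is
zero.

Given $R\ge1$, choose $\theta=\theta(\xi)\in C_c^\infty(\R)$ with
$0\le\theta\le1$, $\theta=1$ on $[-R,R]$, and $\abs{\theta'}\le1/R$. Put
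$\Theta(s,z)=\theta(\xi)S'(\rho_\eps(s-,z))$. Since $\abs{S'}\le1$ on
$[0,1]$ and $S''=-2$,
\begin{equation}\label{eq:Theta}
	\abs{\Theta}\le\theta,\qquad
	\abs{\partial_\xi\Theta-2\theta\,\nu_\eps(s-)}\le1/R .
\end{equation}
Take the expectation of \eqref{eq:ito}, then multiply by $\theta$ and
integrate over $z$. The ordinary Fubini theorem applies, because
$\EE\,m(1)<\infty$ and, for fixed $\eps$, the integrands on the right are
bounded on the support of $\theta$. After an integration by parts in $\xi$
at fixed $s$, we obtain
\begin{equation}\label{eq:balance}
\begin{split}
	&\EE\int_N\theta\Bigl(S(\rho_\eps(\tau))
	+\sum_{0\le s\le\tau}(\Delta\rho_\eps(s))^2\Bigr)dz\\
	&\qquad=\EE\int_N\theta\,S((\rho_0)_\eps)\,dz+I_1+I_2+I_3,
\end{split}
\end{equation}
where
\begin{align*}
	I_1&=\EE\int_0^\tau\!\!\int_N\Theta\,(r_\eps-X\rho_\eps)\,dz\,ds,\\
	I_2&=\EE\int_0^\tau\!\!\int_N\Bigl(\frac12\,\partial_\xi\Theta\,
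	\bigl(\abs{g}^2\nu\bigr)_\eps-\theta\abs{(g\nu)_\eps}^2\Bigr)dz\,ds,\\
	I_3&=-\EE\int_{[0,\tau]\times N}\int_N
	\partial_\xi\Theta(s,z)\,\kappa_\eps(z,w)\,dz\;m(ds,dw).
\end{align*}
A path of $\rho$ has countably many jumps, so $s-$ may be replaced by $s$
in $I_1$ and $I_2$.

In $I_1$, the function $\Theta X\rho_\eps=X(\theta S(\rho_\eps))$ has
integral zero by \eqref{eq:div}. Lemma \ref{lem:commutator} and dominated
convergence then give $I_1\to0$ as $\eps\to0$, for fixed $R$. Next,
\eqref{eq:Theta}, Lemma \ref{lem:variance}, \eqref{eq:kernel}, and
\eqref{eq:g} give
\begin{align*}
	I_2&\le\EE\int_0^T\!\!\int_N
	\Bigl(e_\eps+\frac1{2R}\bigl(\abs{g}^2\nu\bigr)_\eps\Bigr)dz\,ds\\
	&\le C\eps+\frac CR\,\EE\int_0^T\bigl(1+\Lambda_2(\rho(s))\bigr)ds .
\end{align*}
Finally, $\partial_\xi\Theta\ge-1/R$ by \eqref{eq:Theta}, so
$I_3\le CR^{-1}\EE\,m(1)$.

As $\eps\to0$, the upper limit of the right-hand side of
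\eqref{eq:balance} is therefore at most $\EE\,Q(\rho_0)+C/R$, with $C$
independent of $R$. On the left we apply Fatou's lemma, first as
$\eps\to0$ and then as $R\to\infty$. This proves \eqref{eq:rigidity}. \qed

\subsection{Continuity and uniqueness parts of Theorem \ref{thm:main}}

\begin{corollary}[reduction and continuity]\label{cor:reduction}
Let $\rho$ be a generalized kinetic solution with datum $\En_{u_0>\xi}$,
where $u_0\in L^\infty(\Omega,\cF_0;L^\infty(M))$. There is a kinetic
solution $u$ satisfying \eqref{eq:paths} such that, almost surely,
$u(0)=u_0$ and $\rho(t)=\En_{u(t)>\xi}$ for all $t\in[0,T]$.
\end{corollary}

\begin{proof}
The right-hand side of \eqref{eq:rigidity} is zero. Taking $\tau=T$, we see
that a.s.\ $\rho$ has no jumps. Thus $\rho\in C([0,T];\cK)$ and
$\rho(0)=\rho_0$. For $R\in\N$, the set
\[
	F_R=\Bigl\{\varrho\in\cK:\
	\int_{\abs{\xi}<R}(\varrho-\varrho^2)\,dz\ge\frac1R\Bigr\}
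\]
is closed, by weak lower semicontinuity of the $L^2$ norm. Hence
$\tau=T\wedge\inf\{t:\rho(t)\in F_R\}$ is a stopping time, and
$\rho(\tau)\in F_R$ whenever the path meets $F_R$. By \eqref{eq:rigidity},
\[
	\P(\text{the path meets }F_R)\le R\,\EE\,Q(\rho(\tau))=0 .
\]
The sets $F_R$ cover $\{Q>0\}$. So, a.s., $\rho(t)$ is $\{0,1\}$-valued
for every $t$.

Since $\Lambda_p$ is lower semicontinuous, the supremum of
$\Lambda_p(\rho(t))$ over $t$ equals its essential supremum, which is
integrable. As $\rho(t)$ is nonincreasing in $\xi$, it follows that
$\rho(t)=\En_{u(t)>\xi}$ with $u(t)=\int_\R\chi_{\rho(t)}\,d\xi$. The
process $u$ is adapted and satisfies the bound in \eqref{eq:paths}.

Because $\rho(s)$ is $\{0,1\}$-valued,
$\abs{\rho(t)-\rho(s)}=(\rho(t)-\rho(s))(1-2\rho(s))$. Therefore
\[
	\norm{u(t)-u(s)}_{L^1(M)}
	\le\pair{\rho(t)-\rho(s)}{(1-2\rho(s))\En_{\abs{\xi}<R}}
	+\frac1R\sup_{[0,T]}\Lambda_2(\rho).
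\]
Letting $t\to s$ and then $R\to\infty$ shows that $u$ is continuous in
$L^1(M)$. Interpolation with the bound in $L^{2p}(M)$ gives continuity in
$L^p(M)$. Being continuous and adapted, $u$ is predictable, and so it is a
kinetic solution.
\end{proof}

Now let $u_1,u_2$ be kinetic solutions. By Corollary \ref{cor:reduction},
they have representatives satisfying \eqref{eq:paths}. Since $\cL_\psi$ and
$\Lambda_p$ are affine, $\rho=\frac12(\En_{u_1>\xi}+\En_{u_2>\xi})$ is a
generalized kinetic solution with the averaged datum and measure, and its
paths are continuous. The function $S(\rho)$ equals $1/4$ for $\xi$ between
$u_1$ and $u_2$ and vanishes elsewhere. Hence
\[
	Q(\rho(t))=\frac14\norm{u_1(t)-u_2(t)}_{L^1(M)},
\]
and \eqref{eq:rigidity} with $\tau=t$ gives \eqref{eq:contraction}.
Uniqueness is the case $u_{1,0}=u_{2,0}$.

\subsection{Proofs of the two lemmas}\label{subsec:lemmas}

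\begin{proof}[Proof of Lemma \ref{lem:commutator}]
Let $\widetilde X=X_z+X_w$ act on functions of $(z,w)$, so that
$r_\eps(z)=\int_N\rho(w)\,\widetilde X\kappa_\eps(z,w)\,dw$. By
\eqref{eq:div}, $Xc_\eps=\int_N\widetilde X\phi_\eps\,dw$. The quotient
rule therefore gives
\[
	r_\eps(z)=\frac1{c_\eps(z)}\int_N\bigl(\rho(w)-\rho_\eps(z)\bigr)\,
	\widetilde X\phi_\eps(z,w)\,dw .
\]
Suppose $\abs{\xi}\le L$ and $d_N(z,w)\le\eps$. The minimizing geodesic
$\gamma:[0,1]\to N$ from $z$ to $w$ stays in the compact set
$M\times[-L-1,L+1]$. By the first variation formula,
\[
	\bigl|\widetilde Xd_N^2(z,w)\bigr|
	=2\Bigl|\bigl[(X,\dot\gamma)\bigr]_0^1\Bigr|
	=2\abs{\int_0^1(\nabla_{\dot\gamma}X,\dot\gamma)\,ds}
	\le C_L\,d_N^2(z,w).
\]
Hence $|\widetilde X\phi_\eps|\le C_L\En_{d_N\le\eps}$, and
\[
	\abs{r_\eps(z)}\le C_L\,\eps^{-n-1}\int_{d_N(z,w)\le\eps}
	\abs{\rho(w)-\rho_\eps(z)}dw .
\]
The right-hand side is bounded, and it tends to zero at Lebesgue points of
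$\rho$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:variance}]
Expanding the square shows that
\[
	e_\eps(z)=\frac12\iint\abs{g(w)-g(w')}^2
	\kappa_\eps(z,w)\,\kappa_\eps(z,w')\,\nu(dw)\,\nu(dw').
\]
Only pairs with $d_N(w,w')\le2\eps$ contribute, so
$0\le e_\eps\le2D_2\,\eps^2\nu_\eps^2$ by \eqref{eq:g}. A ball of radius
$\eps$ in $M$ has volume at most $C\eps^n$. Thus \eqref{eq:marginal} and
\eqref{eq:kernel} give $\nu_\eps\le C/\eps$ and $\int_N\nu_\eps\,dz\le C$,
and the claim follows.
\end{proof}

\section{Finite-dimensional problem}\label{sec:finite}

Fix $u_0\in L^\infty(\Omega,\cF_0;L^\infty(M))$ and $\eta\in(0,1]$. Let
$\{x_1,\dots,x_J\}$ be a maximal $\eta^2$-separated subset of $M$. Let
$\pi(x)$ be the point of this set nearest to $x$, with ties going to the
smallest index. Then $d_h(x,\pi(x))\le\eta^2$, and the Borel sets
$M_i=\pi^{-1}(x_i)$ partition $M$. Each contains a ball, so
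$v_i=V_h(M_i)>0$. Define the nonnegative Borel functions
\[
	a_{ij}(\xi)=\frac1\eta\,
	V_h\bigl(\{x\in M_j:\ \Phi^\xi_\eta(x)\in M_i\}\bigr).
\]
Since $\Phi^\xi_\eta$ preserves volume,
\begin{equation}\label{eq:rowsum}
	\sum_ja_{ij}(\xi)=\frac{v_i}{\eta},\qquad\xi\in\R .
\end{equation}
Consider the following system for $u_1,\dots,u_J$, where the subscripts now
label cells:
\begin{equation}\label{eq:sde}
\begin{split}
	&du_i=\frac1{v_i}\sum_j\Bigl(\int_{u_i}^{u_j}a_{ij}(\xi)\,d\xi\Bigr)dt
	+g(x_i,u_i)\cdot dW,\\
	&u_i(0)=\frac1{v_i}\int_{M_i}u_0\,dV_h .
\end{split}
\end{equation}
The $a_{ij}$ are bounded by \eqref{eq:rowsum}, so the coefficients are
globally Lipschitz. By fact (a) of Section \ref{sec:background},
\eqref{eq:sde} has a continuous adapted solution with finite moments of all
orders. We set $u^\eta(t,x)=u_i(t)$ for $x\in M_i$, and
\[
	\rho^\eta=\En_{u^\eta>\xi},\qquad
	\chi^\eta=\rho^\eta-\En_{0>\xi},\qquad
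	\nu^\eta=-\partial_\xi\rho^\eta,\qquad
	\rho_0=\En_{u_0>\xi}.
\]

\section{Existence result}\label{sec:existence}

\subsection{Kinetic formulation of the finite system}
Write $\chi_i(t,\xi)$ for the value of $\chi^\eta$ on $M_i$, and put
\[
	q_{ij}(t,\xi)=(\chi_j-\chi_i)(t,\xi)
	\int_\xi^{u_j(t)}a_{ij}(\zeta)\,d\zeta .
\]
The first factor vanishes unless $\xi$ lies between $u_i$ and $u_j$, and
there both factors have the sign of $u_j-u_i$ or vanish. So $q_{ij}\ge0$,
and
\[
	m^\eta(\Psi)=\sum_{i,j}\int_0^T\!\!\int_\R
	\Psi(t,x_i,\xi)\,q_{ij}(t,\xi)\,d\xi\,dt
\]
defines a finite nonnegative measure on $[0,T]\times N$. For each $\omega$,
the supports of $\chi^\eta$, $\nu^\eta$, and $m^\eta$ are bounded in $\xi$.
For a function $\psi(t,x,\xi)$, let
\[
	\psi^\pi(t,x,\xi)=\psi(t,\pi(x),\xi),\qquad
	X^\eta\psi(t,x,\xi)
	=\frac{\psi^\pi(t,\Phi^\xi_\eta(x),\xi)-\psi^\pi(t,x,\xi)}{\eta}.
\]

\begin{proposition}[kinetic formulation]\label{prop:kinetic}
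For each $\psi\in C^1([0,T]\times N)$, a.s.\ for all $t\in[0,T]$,
\begin{equation}\label{eq:kinetic}
\begin{split}
	&\pair{\chi^\eta(t)}{\psi^\pi(t)}
	+\int_{[0,t]\times N}\partial_\xi\psi\,dm^\eta\\
	&\qquad=\pair{\chi^\eta(0)}{\psi^\pi(0)}
	+\int_0^t\pair{\chi^\eta}{\partial_t\psi^\pi+X^\eta\psi}ds\\
	&\qquad\quad
	+\frac12\int_0^t\nu^\eta\bigl((\abs{g}^2\partial_\xi\psi)^\pi\bigr)\,ds
	+\int_0^t\nu^\eta\bigl((g\psi)^\pi\bigr)\cdot dW .
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Let $\psi_i=\psi(t,x_i,\cdot)$ and apply the It\^o formula to
\[
	\pair{\chi^\eta}{\psi^\pi}=\sum_iv_i\int_0^{u_i}\psi_i(\xi)\,d\xi,
\]
which is $C^1$ in $t$ and $C^2$ in $(u_1,\dots,u_J)$. This gives at once
the terms of \eqref{eq:kinetic} that contain $\partial_t\psi$ or $g$. The
drift of \eqref{eq:sde} contributes
$\sum_{i,j}\psi_i(u_i)\int_{u_i}^{u_j}a_{ij}\,d\xi$. Integration by parts
between $u_i$ and $u_j$ gives
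\[
	\psi_i(u_i)\int_{u_i}^{u_j}a_{ij}\,d\xi
	=\int_\R\psi_i\,a_{ij}\,(\chi_j-\chi_i)\,d\xi
	-\int_\R\partial_\xi\psi_i\;q_{ij}\,d\xi .
\]
The last integrals add up to the term with $m^\eta$. For the others, the
definition of $a_{ij}$ and \eqref{eq:rowsum} give, for each $\xi$,
\begin{align*}
	\sum_{i,j}\psi_i\,a_{ij}\,\chi_j
	&=\frac1\eta\int_M\chi^\eta(t,x,\xi)\,
	\psi^\pi(t,\Phi^\xi_\eta(x),\xi)\,dV_h,\\
	\sum_{i,j}\psi_i\,a_{ij}\,\chi_i
	&=\frac1\eta\int_M\chi^\eta(t,x,\xi)\,\psi^\pi(t,x,\xi)\,dV_h .
\end{align*}
The difference, integrated in $\xi$, is $\pair{\chi^\eta}{X^\eta\psi}$.
\end{proof}

\begin{lemma}[consistency]\label{lem:consistency}
For each $\psi\in C^1_c([0,T)\times N)$, we have
$\cL_\psi(\rho_0,\rho^\eta,m^\eta)\to0$ in $L^2(\Omega)$ as $\eta\to0$.
\end{lemma}

\begin{proof}
Removing $\pi$ from both terms of $X^\eta\psi$ changes it by at most
$2\eta\norm{\nabla_x\psi}_\infty$, and what remains is
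$\eta^{-1}\int_0^\eta(X\psi)(t,\Phi^\xi_s(x),\xi)\,ds$. Hence
$X^\eta\psi\to X\psi$ uniformly. By uniform continuity, $F^\pi\to F$
uniformly for $F=\psi$, $\partial_t\psi$, $g\psi$, and
$\abs{g}^2\partial_\xi\psi$. All these functions vanish outside a fixed
bounded range of $\xi$. Averaging over the cells is a contraction of
$L^1(M)$ that tends to the identity on continuous functions, so
\[
	\norm{\chi^\eta(0)-\chi_{\rho_0}}_{L^1(N)}
	=\norm{u^\eta(0)-u_0}_{L^1(M)}\to0
	\quad\text{a.s.\ and boundedly.}
\]
By \eqref{eq:div}, the sum of the first two terms of \eqref{eq:L} is
unchanged when $\En_{0>\xi}$ is subtracted from both $\rho_0$ and $\rho$.
Now compare $\cL_\psi(\rho_0,\rho^\eta,m^\eta)$ with \eqref{eq:kinetic} at
$t=T$. The terms with $m^\eta$ coincide. The differences of the other terms
tend to zero in $L^2(\Omega)$, by the limits above, the bounds
$\abs{\chi^\eta}\le1$ and $\nu^\eta(N)=V_h(M)$, and the It\^o isometry.
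\end{proof}

\subsection{A priori estimates}

\begin{lemma}[moments and mass]\label{lem:bounds}
For each $p\in[1,\infty)$ there is a constant $C_p$, independent of $\eta$,
such that
\[
	\EE\sup_{t\le T}\norm{u^\eta(t)}_{L^p(M)}^p\le C_p,\qquad
	\EE\bigl[m^\eta(1)^2\bigr]\le C_2 .
\]
\end{lemma}

\begin{proof}
It suffices to treat even integers $p$. Take $\psi=p\,\xi^{p-1}$ in
\eqref{eq:kinetic}, so that $X^\eta\psi=0$. With
$Y_t=\norm{u^\eta(t)}_{L^p(M)}^p$, we get
\[
	Z_t:=Y_t+p(p-1)\,m^\eta_t(\xi^{p-2})
	=Y_0+\int_0^tb\,ds+\int_0^t\sigma\cdot dW .
\]
Here $Y_0\le C$, and $\abs{b}+\abs{\sigma}\le C(1+Y)$ by \eqref{eq:g}, with
$C$ independent of $\eta$. Doob's inequality gives
\[
	\EE\sup_{s\le t}Z_s^2\le C+C\int_0^t\EE\,Y_s^2\,ds<\infty .
\]
Since $0\le Y\le Z$, Gronwall's lemma bounds $\EE\sup_{t\le T}Z_t^2$
uniformly in $\eta$. This is the first estimate, and the case $p=2$ also
gives the second.
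\end{proof}

\subsection{Existence part of Theorem \ref{thm:main}}
Since the equation is affine, we may pass to the limit along convex
combinations. We use Mazur's lemma: if $(y_l)$ is a bounded sequence in a
Hilbert space, there are finite convex combinations $\bar y_l$ of
$y_l,y_{l+1},\dots$ that converge in norm.

Let $\Psi_0=1$, and let $(\Psi_i)_{i\ge1}$ be dense in the unit ball of
$C_0([0,T]\times N)$, the continuous functions vanishing at infinity. Note
that $\norm{\chi^\eta(t)}_{L^2(N)}^2=\norm{u^\eta(t)}_{L^1(M)}$. By Lemma
\ref{lem:bounds}, the pairs
\[
	\Bigl(\chi^\eta,\ \bigl(2^{-i}m^\eta(\Psi_i)\bigr)_{i\ge0}\Bigr),
	\qquad\eta=1,\tfrac12,\tfrac13,\dots,
\]
are bounded in $L^2(\Omega_T,\mathcal{P};L^2(N))\times L^2(\Omega;\ell^2)$.
Apply Mazur's lemma and pass to a subsequence that converges almost
everywhere. We obtain convex combinations $(\bar\rho^{\,l},\bar m^l)$ of
the pairs $(\rho^\eta,m^\eta)$ with $\eta\le1/l$, with deterministic
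weights, that have two properties.
\begin{enumerate}
\item For a.e.\ $(\omega,t)$, $\bar\rho^{\,l}\to\rho$ in $\cK$, where
$\rho$ is a predictable $\cK$-valued process.
\item Almost surely, $\bar m^l(\Psi_i)$ converges for every $i\ge0$. In
particular the masses are bounded. By the Riesz representation theorem,
there is a finite measure $m\ge0$ with $\bar m^l(\Psi)\to m(\Psi)$ for all
$\Psi\in C_0([0,T]\times N)$. On the exceptional null set we put $m=0$.
\end{enumerate}

The limit $m(\Psi)$ is a random variable for $\Psi\in C_0$, and by cutting
off also for $\Psi\in C_b$. Lower semicontinuity, Fatou's lemma, and Lemma
\ref{lem:bounds} give
\[
	\EE\esssup_t\Lambda_p(\rho(t))
	\le\liminf_{l\to\infty}\EE\sup_t\Lambda_p(\bar\rho^{\,l}(t))\le C_p,
	\qquad \EE\bigl[m(1)^2\bigr]\le C_2 .
\]
If $\Psi\in C_c([0,t)\times N)$, then each $m^\eta(\Psi)$ is
$\cF_t$-measurable, and so is $m(\Psi)$. Hence, for $\varphi\in C_b(N)$,
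the process $t\mapsto\int_{[0,t)\times N}\varphi\,dm$ is adapted and
left-continuous, and therefore predictable. It belongs to $L^2(\Omega_T)$,
and on each path it differs from $m_t(\varphi)$ at countably many times at
most. Thus $m$ is a kinetic measure.

Fix $\psi\in C^1_c([0,T)\times N)$. The integrands of the time integrals in
\eqref{eq:L} are uniformly bounded and depend continuously on
$\rho(t)\in\cK$. By (1), (2), dominated convergence, and the It\^o
isometry,
\[
	\cL_\psi(\rho_0,\bar\rho^{\,l},\bar m^l)\to\cL_\psi(\rho_0,\rho,m)
	\quad\text{in probability.}
\]
The left-hand side is a convex combination of the variables
$\cL_\psi(\rho_0,\rho^\eta,m^\eta)$ with $\eta\le1/l$, so it tends to zero
in $L^2(\Omega)$ by Lemma \ref{lem:consistency}. Therefore $\rho$ is a
generalized kinetic solution with datum $\En_{u_0>\xi}$, and Corollary
\ref{cor:reduction} provides the kinetic solution $u$. This completes the
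proof of Theorem \ref{thm:main}. \qed

\begin{remark}
As in \cite{DV} and \cite[Remark 2.1]{GK}, the second condition in
\eqref{eq:g} can be relaxed to
\[
	\abs{g(z)-g(w)}^2\le D_2\bigl(d_h^2(x,y)
	+\abs{\xi-\zeta}\,\delta(\abs{\xi-\zeta})\bigr),
\]
where $\delta$ is continuous and nondecreasing, with $\delta(0)=0$. Two
changes are needed. The bound in Lemma \ref{lem:variance} becomes
$C(\eps+\delta(2\eps))$, which still tends to zero. In \eqref{eq:sde} and
\eqref{eq:kinetic}, $g$ is replaced by its mollification in $\xi$ at scale
$\eta$. This is globally Lipschitz in $\xi$ and converges to $g$ uniformly,
so Lemmas \ref{lem:consistency} and \ref{lem:bounds} hold with the same
proofs.
\end{remark}

\end{document}
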